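\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1\ }}{\hfill$\square$\par\medskip}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\Co{\mathcal{C}}
\def\En{\mathcal{E}}
\def\Sl{\mathcal{S}}
\def\T{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\one{{\bf 1}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ga{\gamma}
\def\de{\delta}
\def\te{\theta}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Slow points of Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Hermite process of any rank, with self-similarity exponent $h$. The known lower bounds for its local oscillations lose a power of a logarithm. Even for the Rosenblatt process, it was an open question whether $X(\tau+s)-X(\tau)$ can be $o(|s|^h)$ at some exceptional time $\tau$. We prove that the infimum over $\tau$ of $\limsup_{s\to0}|s|^{-h}|X(\tau+s)-X(\tau)|$ is almost surely attained, and equals a positive finite constant. We find the Hausdorff dimension of the set where this upper limit takes a given value, and we settle the critical case. The answers are expressed through a boundary crossing exponent, and rest on probability estimates which are sharp up to constant factors. This extends the Brownian theorems of Dvoretzky, Kahane, Davis, Greenwood and Perkins to all Hermite processes. The sharp estimates and the critical case appear to be new for fractional Brownian motion too.
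\end{abstract}

\noindent{\small{\bf Running Title:} Slow points of Hermite processes.}

\noindent{\small{\bf Key Words.} Wiener chaos, Rosenblatt process, slow points, boundary crossing exponent, Hausdorff dimension, Bou\'e--Dupuis formula.}

\section{Introduction and statement of the main results}

Fix an integer $N\ge1$, a number $H\in(1-1/(2N),1)$ and a two-sided Brownian motion $B$. The Hermite process of rank $N$ and parameter $H$ is the continuous version of
\begin{equation}\label{eq:X}
X(t):=\int_{\R^N}'\Big(\int_0^t\prod_{p=1}^N(s-x_p)_+^{H-3/2}\,ds\Big)\,dB(x_1)\ldots dB(x_N),\qquad t\in\R,
\end{equation}
where $\int'$ is the multiple Wiener integral \cite{Jan}. These processes are the limits in the non-central limit theorem \cite{DM,Taq}. Rank $1$ gives fractional Brownian motion (fBm) and rank $2$ gives the Rosenblatt process. In every rank, $X$ has stationary increments and is self-similar with exponent
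\[
h:=N(H-1)+1\in(1/2,1).
\]

Our question is how smooth a path of $X$ can be at its smoothest points. We measure this by
\[
\ell(\tau):=\limsup_{s\to0}\frac{|X(\tau+s)-X(\tau)|}{|s|^h}
\]
and, more finely, by the random sets
\[
\Sl(\te):=\big\{\tau\in\R:\ |X(\tau+s)-X(\tau)|\le\te|s|^h\mbox{ for all small enough }|s|\big\},\qquad\te>0.
\]
A time $\tau$ with $\ell(\tau)<\infty$ is called a slow point.

For Brownian motion the answer is classical. Dvoretzky \cite{Dvo} proved that $\inf\ell>0$, and Kahane \cite{Kah} proved that slow points exist. Davis \cite{Dav} and Greenwood and Perkins \cite{GP} found the exact one-sided constant. Perkins \cite{Per} computed the Hausdorff dimensions, and Davis and Perkins \cite{DP} settled the critical case. The sharp results depend on the Markov property, and progress for fBm is recent. Esser and Loosveldt \cite{EL} showed that fBm has slow points. Khoshnevisan and Lee \cite{KL1} constructed its boundary crossing exponent, in the sense of logarithmic asymptotics, from the Gaussian correlation inequality and log-concavity. In \cite{KL2} they computed the dimension of its one-sided slow points. They also bounded the one-sided version of $\inf_K\ell$ in terms of the Minkowski and Hausdorff dimensions of the compact set $K$.

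When $N\ge2$, the events involved are no longer convex in the underlying Gaussian space, and much less is known. Write ${\rm Osc}(X,\tau,r)$ for the oscillation of $X$ on $[\tau-r,\tau+r]$. Ayache \cite{Aya} proved that almost surely, for all $\tau$, it is eventually larger than $r^h$ times a negative power of $|\log r|$. In particular $X$ is nowhere differentiable. For $N=2$, another approach to such bounds goes through local times \cite{KNSV}. Daw and Loosveldt \cite{DL} proved that the Rosenblatt process has slow points. They left open whether $\ell$ is positive at these points, and they pointed out that their construction is specific to rank $2$. We know of no earlier proof that slow points exist when $N\ge3$.

The strategy of \cite{Aya} is to replace increments by independent variables plus small remainders. Truncations of this kind lose logarithmic factors, so we proceed differently. {\em The increments of $X$ in an interval depend only on the restriction of a fractional Gaussian noise to that interval. Minus the logarithm of the probability of an event is the least energy of a random drift which forces the event to occur. Such drifts can be cut and pasted between annuli, and the error depends only on the energy located near the cuts.} This replaces both the Markov property and convexity. It gives first the following theorem.

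\begin{theorem}\label{thm:exp}
There is a continuous, strictly decreasing bijection $\la$ of $(0,\infty)$ onto itself, depending only on $(N,H)$, with the following property. For each $\te>0$ there are constants $0<c\le C<\infty$ such that, for all $r\in(0,1]$,
\begin{align*}
c\,r^{\la(\te)}&\le\P\big(|X(s)|\le\te|s|^h\mbox{ whenever }r\le|s|\le1\big)\\
&\le\P\big(|X(s)|\le\te|s|^h+r^h\mbox{ whenever }r\le|s|\le1\big)\le C\,r^{\la(\te)}.
\end{align*}
\end{theorem}

Let $\te_*\in(0,\infty)$ be the unique solution of $\la(\te_*)=1$, and let $\dim$ denote Hausdorff dimension. Our main result is the following.

\begin{theorem}\label{thm:slow}
\begin{itemize}
\item[(i)] Almost surely, for every nonempty open interval $I$,
\[
\min_{\tau\in I}\ell(\tau)=\te_*,
\]
the minimum being attained. However, $\Sl(\te_*)$ is almost surely empty.
\item[(ii)] For each $\te\ge\te_*$, almost surely, for every nonempty open interval $I$,
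\[
\dim\{\tau\in I:\ell(\tau)=\te\}=1-\la(\te).
\]
\item[(iii)] Let $K\subset\R$ be a nonempty deterministic compact set. Almost surely, for all $\te>0$, the two sets $K\cap\Sl(\te)$ and $K\cap\{\ell\le\te\}$ are empty if $\la(\te)>\dim K$, and have dimension $\dim K-\la(\te)$ if $\la(\te)<\dim K$.
\end{itemize}
\end{theorem}

\begin{remarks}\rm
\begin{itemize}
\item[(i)] Part (iii) gives $\inf_K\ell=\la^{-1}(\dim K)$ almost surely, with $\la^{-1}(0):=\infty$. We have no closed formula for $\la$. For a general $K$, we do not decide whether the two sets are empty when $\la(\te)=\dim K$.
\item[(ii)] Apart from the emptiness of $\Sl(\te_*)$, no proof needs both sides of $\tau$. The other assertions therefore hold also when $s$ is restricted to positive values, with a different function $\la$.
\item[(iii)] Several ideas are borrowed. The derivation of Brascamp--Lieb inequalities and their reverse forms from the Bou\'e--Dupuis formula is due to Lehec \cite{Leh}. Related inequalities for correlated Gaussian vectors are in \cite{CDP}. The scheme leading from a separation lemma to estimates up to constants, and then to a dimension, is that of Lawler \cite{Law}. Local nondeterminism of Hermite processes, expressed through Malliavin derivatives, appears in \cite{LNNT}. The main new steps are Lemmas \ref{lem:dec}, \ref{lem:glue} and \ref{lem:block}, and the two lemmas on the critical case.
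\end{itemize}
\end{remarks}

Since $\ell(\tau)\le\limsup_{r\to0}r^{-h}{\rm Osc}(X,\tau,r)\le2\ell(\tau)$, we obtain an optimal form of the nowhere differentiability result of \cite{Aya}. For the Rosenblatt process it answers the question of \cite{DL}.

\begin{corollary}
Almost surely,
\[
\limsup_{r\to0}\,r^{-h}\,{\rm Osc}(X,\tau,r)\ge\te_*>0\qquad\mbox{for all }\tau\in\R,
\]
and every nonempty open interval contains a set of dimension $1$ on which this upper limit is finite.
\end{corollary}

\section{Proof of Theorem \ref{thm:exp}}

We put $\ga:=1-H\in(0,1/2)$, and write $\osc_I f$ for the oscillation of $f$ on $I$. The letters $c,C$ denote positive finite constants which may change from line to line. Up to Lemma \ref{lem:supp} they depend only on $(N,H)$. Afterwards they may also depend on parameters that have been fixed, such as $\te$.

To $\varphi\in L^2(\R)$ we associate the function $v(s)=\int(s-x)_+^{H-3/2}\varphi(x)\,dx$, and we set $\|v\|:=\|\varphi\|_{L^2}$ and $G(v):=\int\varphi\,dB$. These functions $v$ form the homogeneous Sobolev space $\V=\dot H^{H-1/2}(\R)$, and $G$ is an isonormal process on it. We recall from \cite[Chapters 1 and 2]{BCD} that $C_c^\infty(\R)$ is dense in $\V$, that
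\begin{equation}\label{eq:norm}
\|v\|^2=c\iint\frac{(v(s)-v(s'))^2}{|s-s'|^{2H}}\,ds\,ds',\qquad \|v\|_{L^{1/\ga}}\le C\|v\|,
\end{equation}
and that Hardy's inequality $\int v(s)^2|s|^{1-2H}ds\le C\|v\|^2$ holds. In particular $\|v(\cdot/r)\|=r^\ga\|v\|$. Hardy's inequality and (\ref{eq:norm}) give $\|\one_Iv\|\le C\|v\|$ for half-lines $I$, and hence for all intervals.

For a finite union $D$ of intervals, let $\V_D$ be the orthogonal complement of $\{v:v=0\mbox{ a.e. on }D\}$. Let $P_D$ be the orthogonal projection onto $\V_D$, and let $\F(D)$ be the completed $\sigma$-algebra generated by the $G(v)$, $v\in\V_D$. Thus $P_Dv$ is the element of least norm which agrees with $v$ on $D$. If $D$ has at most two components, it follows that
\begin{equation}\label{eq:mult}
\|\one_Dv\|\le C\|P_Dv\|.
\end{equation}
Testing on $C_c^\infty(\R)$ shows that $P_D\to0$ strongly when $D$ shrinks to a point or escapes to infinity.

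By (\ref{eq:X}) and Fubini's theorem, the increment of $X$ over a compact interval $I$ is the multiple integral of the tensor $f_I\in\V^{\otimes N}$ determined by
\begin{equation}\label{eq:tensor}
\langle f_I,v_1\otimes\cdots\otimes v_N\rangle=\int_Iv_1(s)\cdots v_N(s)\,ds.
\end{equation}
This vanishes as soon as one $v_p$ vanishes on $I$, so $f_I\in\V_I^{\otimes N}$. Hence {\em the increments of $X$ within $I$ are $\F(I)$-measurable}. Translations and normalized dilations are unitary on $\V$. So stationarity of increments and self-similarity hold jointly for $X$ and the $\sigma$-algebras $\F(D)$.

\begin{lemma}\label{lem:angle}
If $D\subset[t-r,t+r]$ and $D'\cap(t-R,t+R)=\emptyset$, then $\|P_DP_{D'}\|\le C(r/R)^\ga$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:angle}}
We may take $t=0$, $R=1$, $r\le1/8$ and $D'=\{|s|\ge1\}$. For $g\in C_c^\infty(\{|s|>1\})$, the linear form $z\mapsto\int gz$ is represented in $\V$ by $v(s)=c\int g(x)|s-x|^{2H-2}dx$. Such functions $v$ are dense in $\V_{D'}$.

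Let $\chi$ be smooth, equal to $0$ on $[-1/2,1/2]$ and to $1$ outside $(-1,1)$. Put $k_s(x)=c\chi(x)|s-x|^{2H-2}$. For $|s|\le1/4$ we have $v(s)=\langle v,k_s\rangle$ and $v'(s)=\langle v,\partial_sk_s\rangle$. The functions $k_s$ and $\partial_sk_s$ are bounded in $\V$, because their smooth dyadic pieces at $|x|\approx2^j$ have norm $O(2^{-\ga j})$. So $|v|+|v'|\le C\|v\|$ on $[-1/4,1/4]$.

The function $(1-\chi(s/2r))v(s)$ agrees with $v$ on $D$. It is the dilate by $r$ of a function supported in $[-2,2]$ whose $C^1$ norm is at most $C\|v\|$. Therefore $\|P_Dv\|\le Cr^\ga\|v\|$.
\end{pf}

\begin{lemma}\label{lem:anti}
If $I=[t,t']$ and $U$ is $\F(I^c)$-measurable, then for all $\ep>0$,
\[
\P\big(|X(t')-X(t)-U|\le\ep|I|^h\ \big|\ \F(I^c)\big)\le C\ep^{1/N}.
\]
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:anti}}
The unit vector $v=\one_I/\|\one_I\|$ is orthogonal to $\V_{I^c}$. Condition on the restriction of $G$ to $v^\perp$. Then $X(t')-X(t)-U$ is a polynomial of degree $N$ in the standard Gaussian variable $G(v)$. By (\ref{eq:tensor}), its leading coefficient is $c|I|^{1-N\ga}=c|I|^h$. Finally, the set where a monic polynomial of degree $N$ has modulus at most $\ep$ has length at most $2N\ep^{1/N}$.
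\end{pf}

Using an orthonormal basis, we identify $\V$ with $\ell^2$ and the probability space with $\Omega=\R^\N$, under the standard Gaussian measure. Let $\xi$ be a sequence of independent Brownian motions on $[0,1]$. A {\em control} is a predictable $\V$-valued process $\zeta$ with finite energy $\En(\zeta):=\frac12\E\int_0^1\|\zeta_x\|^2dx$. We put $\omega^\zeta:=\xi(1)+\int_0^1\zeta_x\,dx$. The next lemma is the Bou\'e--Dupuis formula \cite{BD}, in the infinite-dimensional form given in \cite[Theorem 2]{BDM}.

\begin{lemma}\label{lem:BD}
For every bounded Borel function $F$ on $\Omega$,
\[
-\log\E e^{-F}=\inf_\zeta\big\{\E F(\omega^\zeta)+\En(\zeta)\big\}.
\]
\end{lemma}

The {\em cost} of an event $A$ is $\Co(A):=-\log\P(A)$. A sequence of controls $(\zeta_q)$ {\em realizes} $A$ if $\P(\omega^{\zeta_q}\in A)\to1$. Take $F=M\one_{A^c}$ in Lemma \ref{lem:BD} and let $M\to\infty$. This shows that the law of $\omega^\zeta$ is absolutely continuous, and gives the first two of the following facts. The third follows from the definition of $\F(D)$.
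\begin{itemize}
\item Every sequence realizing $A$ satisfies $\liminf\En(\zeta_q)\ge\Co(A)$.
\item If $\P(A)>0$, some sequence realizing $A$ satisfies $\En(\zeta_q)\to\Co(A)$. We call it optimal.
\item If $A\in\F(D)$, whether $(\zeta_q)$ realizes $A$ depends only on $(P_D\zeta_q)$, that is, on the restrictions of the controls to $D$.
\end{itemize}

For $m\in\Z$ and $n\in\Z\cup\{\infty\}$, let $D(m,n):=\{e^{-n}\le|s|\le e^{-m}\}$ if $m<n$, and $D(m,n):=\emptyset$ otherwise. We write $\F(m,n):=\F(D(m,n))$ and $S_j:=D(j,j+1)$. We shall use two kinds of finite families of decreasing sequences of sets $(D_i^k)_{i\ge0}$:
\begin{itemize}
\item[(a)] $D_i^k=D(m_k+i,n_k-i)$, where $m_1<n_1\le m_2<n_2\le\cdots$;
\item[(b)] $D_i^1=\{|s-t|\le re^{-i}\}$, $D_i^2=\{|s-t'|\le re^{-i}\}$ and $D_i^3=\{|s-t|\wedge|s-t'|\ge re^{i}\}$, where $|t-t'|\ge2r$.
\end{itemize}
In both cases $P_i^k$ stands for $P_{D_i^k}$. The constants in the next two lemmas do not depend on the number of sequences.

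\begin{lemma}\label{lem:dec}
There are an integer $i_0$ and a probability vector $(w_i)_{i\ge i_0}$, with $w_{i_0}\ge1/2$ and $w_i\le Ce^{-\ga i/2}$, such that the following holds in cases (a) and (b). If $A\subset A_i^k\in\F(D_i^k)$ for all $k$ and all $i\ge i_0$, then
\[
\Co(A)\ge\sum_k\sum_{i\ge i_0}w_i\,\Co(A_i^k).
\]
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:dec}}
Lemma \ref{lem:angle} gives $\|P_i^kP_j^l\|\le Ce^{-\ga(i+j+|k-l|)/2}$ for $k\ne l$. Let $v\in\V$, $v_i^k:=(P_i^k-P_{i+1}^k)v$ and $z:=\sum_kP_{i_0}^kv=\sum_k\sum_{i\ge i_0}v_i^k$. Then
\begin{align*}
\|v\|^2\ge2\langle v,z\rangle-\|z\|^2
&=\sum_k\|P_{i_0}^kv\|^2-\sum_{k\ne l}\sum_{i,j\ge i_0}\langle v_i^k,v_j^l\rangle\\
&\ge\sum_k\Big(\|P_{i_0}^kv\|^2-\sum_{i\ge i_0}\eta_i\|v_i^k\|^2\Big),
\end{align*}
where $\eta_i=Ce^{-\ga i/2}$ and $C$ does not depend on $i_0$. Choose $i_0$ with $\eta_{i_0}\le1/2$. Put $w_{i_0}:=1-\eta_{i_0}$, and $w_i:=\eta_{i-1}-\eta_i$ for $i>i_0$. Since $\|v_i^k\|^2=\|P_i^kv\|^2-\|P_{i+1}^kv\|^2$, summation by parts yields
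\[
\|v\|^2\ge\sum_k\sum_{i\ge i_0}w_i\|P_i^kv\|^2.
\]
We may assume $\P(A)>0$. If $(\zeta_q)$ is optimal for $A$, then $(P_i^k\zeta_q)$ realizes $A_i^k$. The last inequality and Fatou's lemma finish the proof.
\end{pf}

\begin{lemma}\label{lem:glue}
In case (a), let $A^k\in\F(D_0^k)$ have positive probability, and let $A^k\subset A_i^k\in\F(D_i^k)$ for $i\ge1$. Then
\begin{equation}\label{eq:glue}
\Co\Big(\bigcap_kA^k\Big)\le\sum_k\Big[\Co(A^k)+C\sum_{i\ge1}e^{-\ga i}\big(\Co(A^k)-\Co(A_i^k)\big)\Big].
\end{equation}
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:glue}}
Let $v^k\in\V_{D_0^k}$, and put
\[
v_i^k:=(P_i^k-P_{i+1}^k)v^k,\qquad\sigma_k:=\sum_{i\ge0}e^{-\ga i}\|v_i^k\|,\qquad z^k:=\one_{D_0^k}v^k.
\]
We estimate $\|\sum_kz^k\|$. Apply (\ref{eq:mult}) and Lemma \ref{lem:angle} to each $v_i^k$, on the inner and on the outer part of the complement of $D_0^k$. This gives $\|v^k-z^k\|\le C\sigma_k$. The function $v^k-z^k$ vanishes on $D_0^k$, so it is orthogonal to $v^k$. Hence
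\[
\|z^k\|^2\le\|v^k\|^2+C\sigma_k^2.
\]

Now let $k<l$, $S_j\subset D_0^k$ and $S_{j'}\subset D_0^l$. Put $d:=n_k-1-j$ and $d':=j'-m_l$, so that $j'-j\ge d+d'+l-k$. Again by (\ref{eq:mult}) and Lemma \ref{lem:angle}, the functions $f=\one_{S_j}v^k$ and $g=\one_{S_{j'}}v^l$ satisfy
\[
\|f\|\le Ce^{\ga d}\sigma_k,\qquad\|g\|\le Ce^{\ga d'}\sigma_l.
\]
Moreover $|\langle f,g\rangle|\le Ce^{-H(j'-j)}\|f\|\|g\|$. This is trivial if $j'-j=1$. Otherwise it follows from (\ref{eq:norm}), which gives $|\langle f,g\rangle|\le Ce^{2Hj}\|f\|_{L^1}\|g\|_{L^1}$, $\|f\|_{L^1}\le Ce^{-Hj}\|f\|$ and $\|g\|_{L^1}\le Ce^{-Hj'}\|g\|$. Since $H>\ga$, we can sum over $d,d'\ge0$ and get $|\langle z^k,z^l\rangle|\le Ce^{-H(l-k)}\sigma_k\sigma_l$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Big\|\sum_kz^k\Big\|^2&\le\sum_k\big(\|v^k\|^2+C\sigma_k^2\big)\\
&\le\sum_k\Big[\|v^k\|^2+C\sum_{i\ge1}e^{-\ga i}\big(\|v^k\|^2-\|P_i^kv^k\|^2\big)\Big].
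\end{align*}

Take optimal sequences $(\zeta_q^k)$ for the $A^k$. After projection, we may assume that they take values in $\V_{D_0^k}$. The controls $\sum_k\one_{D_0^k}\zeta_q^k$ realize $\bigcap_kA^k$, and $\liminf_q\En(P_i^k\zeta_q^k)\ge\Co(A_i^k)$. Integrating the last display and letting $q\to\infty$ gives (\ref{eq:glue}).
\end{pf}

\begin{lemma}\label{lem:supp}
For every compact interval $I$, every continuous $f$ on $I$ and every $\ep>0$, one has $\P(\osc_I(X-f)<\ep)>0$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:supp}}
Let $I_1,\ldots,I_p$ be non-overlapping intervals, and let $A^k\in\F(I_k)$ have positive probability. Then $\P(\bigcap A^k)>0$. Indeed, if $(\zeta_q^k)$ is optimal for $A^k$, the controls $\sum_k\one_{I_k}\zeta_q^k$ have bounded energy and realize the intersection.

We may assume that $I=[0,1]$, that $f$ is Lipschitz and that $f(0)=0$. The variable $X(1)$ is centered and nonzero. So, for some $M$, the support of its law restricted to $\{\osc_IX\le M\}$ contains points $x_-<0<x_+$. For large $p$ we have $p^{-h}\gg1/p$. Stepping always towards $f$, we can thus choose $x_1,\ldots,x_p\in\{x_-,x_+\}$ with
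\[
\max_k\big|p^{-h}(x_1+\cdots+x_k)-f(k/p)\big|=O(p^{-h}).
\]
Let $A^k$ be the event that, on $I_k=[(k-1)/p,k/p]$, the oscillation of $X$ is at most $Mp^{-h}$ and its increment is within $p^{-2}$ of $p^{-h}x_k$. Then $\P(A^k)>0$, and $\osc_I(X-f)=O(p^{-h})$ on $\bigcap A^k$.
\end{pf}

We now fix $\te>0$. We give $\R^2$ the maximum norm and introduce the stationary process
\[
Y(u):=e^{hu}\big(X(e^{-u}),X(-e^{-u})\big),\qquad u\in\R.
\]
The event that $|Y|\le\te$ on $[m,n]$ does not belong to $\F(m,n)$, so we first study a larger event which does. For integers $m<n$, let
\[
W(m,n):=\min\big\{\te(|s|^h+|s'|^h)-|X(s)-X(s')|:\ s,s'\in D(m,n),\ ss'>0\big\},
\]
\[
Q(m,n):=\big\{W(m,n)\ge-e^{-hn}\big\}\in\F(m,n).
\]
For $m\ge n$ let $Q(m,n):=\Omega$. The event $Q(m,n)$ grows when $[m,n]$ shrinks. Its cost depends only on $n-m$, and we denote it by $a(n-m)$. The function $a$ is nondecreasing and vanishes on the nonpositive integers. We define
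\[
\la=\la(\te):=\liminf_{n\to\infty}a(n)/n.
\]
This is a nonincreasing function of $\te$. We write $Q_\te$ and $a_\te$ when $\te$ varies.

\begin{lemma}\label{lem:rough}
The number $\la(\te)$ is finite. It tends to $0$ as $\te\to\infty$ and to $\infty$ as $\te\to0$. Moreover,
\begin{equation}\label{eq:super}
\sum_iw_i\,a(n-2i)\le\la n\qquad\mbox{for all }n\ge1.
\end{equation}
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:rough}}
Let $A^j$ be the event that $X$ oscillates by at most $\te(1-e^{-h})e^{-h(j+1)}$ on each half of $S_j$. Then $A^0\cap\cdots\cap A^{n-1}\subset Q(0,n)$. Lemma \ref{lem:glue} gives $a(n)\le Cn\,\Co(A^0)$, with $C$ independent of $\te$. The cost $\Co(A^0)$ is finite by Lemma \ref{lem:supp}, and it tends to $0$ as $\te\to\infty$.

Lemma \ref{lem:dec}, applied to $p$ consecutive annuli, gives $a(pn)\ge p\sum_iw_ia(n-2i)$. Since $a$ is monotone, (\ref{eq:super}) follows.

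If $\te\le e^{-hn}$, then $\osc_{[1/e,1]}X\le3e^{-hn}$ on $Q(0,n)$. Applying Lemma \ref{lem:anti} successively to $p$ disjoint subintervals, we get $a(n)\ge phn/N-C_p$. By (\ref{eq:super}), $\la\ge a(n)/(2n+4i_0)$. Hence $\la(0+)\ge ph/(2N)$ for every $p$.
\end{pf}

For $b\ge0$, call an integer $n\ge0$ {\em $b$-regular} if
\begin{equation}\label{eq:reg}
a(n-j)\ge a(n)-\la j-b\qquad\mbox{for all }j\ge0.
\end{equation}
The next lemma says that, for such $n$, a fixed proportion of $Q(0,n)$ consists of paths with enough room at both ends to be pasted. For each small $\de>0$ we fix a finite $\de/2$-net $\mathcal N_\de$ of the square $\{y\in\R^2:|y|\le\te-4\de\}$, contained in that square.

\begin{lemma}\label{lem:block}
For each $b$ there is an integer $g\ge1$ such that the following holds for every small enough $\de>0$, with a constant $C=C(\te,b,\de)$. Let $n$ be $b$-regular and large enough, and let $L:=n-g$. Then there are $y,y'\in\mathcal N_\de$ and an event $A\in\F(0,L)$, with $A\subset Q(0,L)$ and $\Co(A)\le a(n)+C$, such that on $A\cap\{|Y(L)-y|\le3\de\}$,
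\begin{equation}\label{eq:block}
\sup_{[0,L]}|Y|\le\te-\de e^{-hL}\qquad\mbox{and}\qquad|Y(0)-y'|\le\de.
\end{equation}
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:block}}
We first show that, if $g$ is large enough,
\begin{equation}\label{eq:margin}
\P\big(Q(0,n)\cap\{W(0,L)\le e^{-hn}\}\big)\le\tfrac14e^{-a(n)}.
\end{equation}
On this event $|W(0,L)|\le e^{-hn}$. Suppose that the minimum defining $W(0,L)$ is attained at $0<s'\le s$, with $s\in S_j$ and $0\le j<L$. The case of negative times is identical. Put
\[
d:=n-j>g,\qquad\ep:=e^{-hd},\qquad p:=\lceil\ep^{-1/(4N)}\rceil,
\]
and cut $[e^{-j-2},e^{-j}]$ into $p$ equal intervals. We take $g$ so large that $p\ge4$ and $\ep\le\te/10$. Let $Q':=Q(0,j)\cap Q(j+2,n)$, which contains $Q(0,n)$.

Suppose that $[s',s]$ contains one of the $p$ intervals, say $I=[t,t']$. Then $W(0,L)$ equals one of the two variables
\[
W_I^\pm:=\min\big\{\te(x^h+x'^h)\mp(X(x)-X(x')):\ e^{-L}\le x'\le t,\ t'\le x\le1\big\}.
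\]
Both $Q'$ and $W_I^\pm\pm(X(t')-X(t))$ are $\F(I^c)$-measurable, and $e^{-hn}\le C\ep p|I|^h$. By Lemma \ref{lem:anti}, this case has probability at most $Cp(\ep p)^{1/N}\P(Q')\le Cp^{-1}\P(Q')$.

Otherwise $s,s'\in[e^{-j-2},e^{-j}]$, $s-s'\le2e^{-j}/p$ and $|X(s)-X(s')|\ge\te e^{-hj}/4$. The event $R$ that such a pair exists belongs to $\F(j,j+2)$. By hypercontractivity and Kolmogorov's criterion, the $1/2$-H\"older norm of $X$ on $[0,1]$ is square integrable. Hence $\P(R)\le C/p$.

Apply Lemma \ref{lem:dec} to $Q'$ and to $Q'\cap R$, with those of the annuli $D(0,j-i_0)$, $D(j-i_0,j+2+i_0)$, $D(j+2+i_0,n)$ which are nonempty. For $Q'\cap R$, the event $R$ is used in the middle annulus at $i=i_0$, and so has weight at least $1/2$. The two cases together have probability at most
\[
Cp^{-1/2}\exp\Big(-\sum_iw_i\big[a(j-i_0-2i)+a(d-2-i_0-2i)\big]\Big).
\]
Let $\alpha:=h/(16N)$. By the definition of $\la$, we have $a(m)\ge\la m-\alpha|m|-C$ for all $m\in\Z$. Use this for the second term in the bracket, and (\ref{eq:reg}) for the first. The sum is then at least $a(n)-\alpha d-C$. Since $p^{-1/2}\le e^{-2\alpha d}$, the index $j$ contributes at most $Ce^{-\alpha d}e^{-a(n)}$, with $C$ independent of $g$. Summing over $d>g$ proves (\ref{eq:margin}). We now fix $g$.

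For $z\in\R^2$ and $u\in[0,L]$, put
\[
Y^z(u):=Y(u)+e^{-h(L-u)}(z-Y(L)).
\]
This process is $\F(0,L)$-measurable. Suppose that $W(0,L)>e^{-hn}$. As $s$ ranges over one half of $D(0,L)$, the intervals with center $X(s)$ and radius $\te|s|^h-e^{-hn}/2$ intersect pairwise. They therefore have a common point. This means that, for some $z$,
\begin{equation}\label{eq:z}
|Y^z(u)|\le\te-\tfrac12e^{-hg}e^{-h(L-u)}\qquad\mbox{for all }u\in[0,L].
\end{equation}
In particular $|z|\le\te-e^{-hg}/2$, and $|Y^z(0)-Y^0(0)|\le\te e^{-hL}$.

Apply Lemma \ref{lem:anti} to the two halves of $S_0$. The probability that $Q(1,n)$ occurs and some coordinate of $Y^0(0)$ is within $2\eta$ of $\pm\te$ is at most $C\eta^{1/N}e^{-a(n-1)}$. By (\ref{eq:reg}), this is at most $e^{-a(n)}/4$ for a suitable fixed $\eta>0$. So, for large $n$, with probability at least $e^{-a(n)}/2$ there is a $z$ satisfying (\ref{eq:z}) and $|Y^z(0)|\le\te-\eta$.

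Let $\de\le\min(\eta,e^{-hg})/12$. For $y,y'\in\mathcal N_\de$, consider the event that some $z$ satisfies (\ref{eq:z}), $|z-y|\le\de/2$ and $|Y^z(0)-y'|\le\de/2$. One of these finitely many events has probability at least $ce^{-a(n)}$. We take it as $A$. It belongs to $\F(0,L)$ and is contained in $Q(0,L)$. On $A\cap\{|Y(L)-y|\le3\de\}$ we have $|Y(u)-Y^z(u)|\le4\de e^{-h(L-u)}$, which gives (\ref{eq:block}) for large $L$.
\end{pf}

We shall apply Lemma \ref{lem:glue} to chains made of three kinds of events.
\begin{itemize}
\item A {\em block} of length $L$ is a rescaled copy, on an annulus $D(m,m+L)$, of the event $A$ of Lemma \ref{lem:block}. We call $y$ its inner point and $y'$ its outer point. Taking $A_i=Q(m+i,m+L-i)$ and using (\ref{eq:reg}), we see that a block contributes at most $a(L+g)+C$ to the right-hand side of (\ref{eq:glue}).
\item Let $y,y'\in\mathcal N_\de$, and let $\phi:[j,j+1]\to\R^2$ be a path with $\phi(j+1)=y'$ and $\phi(j)=y$, affine unless stated otherwise. The {\em link} from $y'$ to $y$ is the event of $\F(S_j)$ on which
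\[
\big|(Y-\phi)(u)-e^{-h(j+1-u)}(Y-\phi)(j+1)\big|\le\de\qquad\mbox{for all }u\in[j,j+1].
\]
If it occurs and $|Y(j+1)-y'|\le\de$, then $|Y-\phi|\le2\de$ on $[j,j+1]$.
\item A {\em core} is an event $\{|Y(j)-y|\le\de\}\in\F(j,\infty)$, with $y\in\mathcal N_\de$.
\end{itemize}
Up to scaling there are finitely many links and cores, and they have positive probability by Lemma \ref{lem:supp}. With $A_i=\Omega$, each of them contributes at most $C$ to (\ref{eq:glue}).

\begin{lemma}\label{lem:sharp}
One has $|a(n)-\la n|\le C$ for all $n\ge0$, and $\la$ is a continuous function of $\te$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:sharp}}
Let $n$ be large and $b$-regular, and let $L,y,y'$ be as in Lemma \ref{lem:block}. Start from the core $\{|Y(p(L+1))-y'|\le\de\}$. Going outwards, place $p$ times a link from $y'$ to $y$ followed by a block of length $L$. The intersection of these events has cost at most $p(a(n)+C)+C$. On it, $|Y|\le\te-\de e^{-hL}$ throughout $[0,p(L+1)]$. Letting $p\to\infty$, we obtain
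\begin{equation}\label{eq:chain}
\la(\te)\le\la(\te-\de e^{-hL})\le\frac{a(n)+C}{n-g+1}.
\end{equation}

Suppose that $\la n-a(n)$ is unbounded above on $\N$. The integers at which it exceeds all its previous values are $0$-regular, and along them it tends to infinity. This contradicts (\ref{eq:chain}). Hence $a(n)\ge\la n-C$ for all $n\in\Z$. Inserting this in the terms $i>i_0$ of (\ref{eq:super}) gives $a(n-2i_0)\le\la n+C$. This proves the first assertion. It follows that, for some $b$, all $n\ge0$ are $b$-regular.

Letting $n\to\infty$ in (\ref{eq:chain}) now shows that $\la$ is left-continuous at $\te$. When $\te'\downarrow\te$, the events $Q_{\te'}(0,m)$ decrease to $Q_\te(0,m)$. So (\ref{eq:super}) gives $n\la(\te+)\ge\sum_iw_ia_\te(n-2i)\ge n\la(\te)-C$ for all $n$. Thus $\la$ is also right-continuous.
\end{pf}

From now on, blocks of every large length $L$ are available, and each contributes at most $\la L+C$ to (\ref{eq:glue}).

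\begin{lemma}\label{lem:ext}
Let $0<\te'<\te$ and $b\ge0$. There is a constant $C=C(\te,\te',b)$ with the following property. Let $F\in\F(0,\infty)$ have positive probability, with $F\subset\{|Y(0)|\le\te'\}$. Suppose that, for all $i\ge1$, $F$ is contained in an event $F_i\in\F(i,\infty)$ with $\Co(F_i)\ge\Co(F)-i-b$. Then, for all integers $d\ge0$,
\[
\Co\Big(F\cap\Big\{\sup_{[-d,0]}|Y|\le\te\Big\}\Big)\le\Co(F)+\la(\te)d+C.
\]
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:ext}}
By monotonicity we may assume that $d$ is large. Take $4\de\le\te-\te'$. For some $y''\in\mathcal N_\de$, the event $F\cap\{|Y(0)-y''|\le\de\}$ has cost at most $\Co(F)+C$. With $A_i=F_i$, it contributes at most $\Co(F)+C$ to (\ref{eq:glue}). Apply Lemma \ref{lem:glue} to this event, to a block on $D(-d,-1)$, and to the link on $S_{-1}$ from $y''$ to the inner point of the block.
\end{pf}

\begin{pf}{End of the proof of Theorem \ref{thm:exp}}
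The second event in the theorem is contained in $Q(0,n)$ whenever $e^{-hn}\ge2r^h$. So the upper bound follows from Lemma \ref{lem:sharp}. The lower bound follows from the stationarity of $Y$ and Lemma \ref{lem:ext}, with $F=\{|Y(0)|\le\te/2\}$, $F_i=\Omega$ and $b=\Co(F)$.

In view of Lemmas \ref{lem:rough} and \ref{lem:sharp}, it remains to prove that $\la(\te')<\la(\te)$ when $\te'>\te$. Take $4\de<\te'-\te$. For $C\le j\le n-C$, let $F_j$ be the intersection of the following events, all built with the parameter $\te$:
\begin{itemize}
\item a block on $D(j+1,n)$, and the core in $\F(n,\infty)$ at its inner point;
\item a block on $D(0,j)$;
\item a link on $S_j$ joining the two blocks, along a broken line $\phi$ with two pieces such that $\phi(j+1/2)=((\te+\te')/2,0)$.
\end{itemize}
Lemma \ref{lem:glue} gives $\Co(F_j)\le\la(\te)n+C$. On $F_j$ we have $|Y|\le\te'$ on $[0,n]$, and $\{u\in[0,n]:|Y(u)|>\te\}$ is a nonempty subset of $(j,j+1)$. The $F_j$ are therefore disjoint subsets of $Q_{\te'}(0,n)$. By Lemma \ref{lem:sharp},
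\[
Ce^{-\la(\te')n}\ge c\,(n-C)\,e^{-\la(\te)n}
\]
for all large $n$. This forces $\la(\te')<\la(\te)$.
\end{pf}

\section{Proof of Theorem \ref{thm:slow}}

We denote by $Y_t$ and $Q^t(m,n)$ the objects of the previous section built from $X(t+\cdot)-X(t)$. For $\eta\ge0$ we consider the closed set
\[
\T_\te(\eta):=\big\{\tau:\ |X(\tau+s)-X(\tau)|\le\te|s|^h+\eta\mbox{ for all }|s|\le1\big\}.
\]

Conditional expectation given $\F(D)$ acts on the $k$-th chaos as $P_D^{\otimes k}$. Hence $\bigcap_{r>0}\F([x-r,x+r])$ is trivial for each $x$. This gives the following zero-one law, in which $3I$ is the interval with the same center as $I$ and three times its length.
\begin{itemize}
\item[(Z)] If the intervals $I_k$ lie in a bounded set, $|I_k|\to0$, $A_k\in\F(3I_k)$ and $\inf_k\P(A_k)>0$, then almost surely infinitely many $A_k$ occur.
\end{itemize}
Indeed, along a subsequence the $I_k$ converge to a point. The upper limit of the corresponding events is then trivial, and it has positive probability.

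\begin{lemma}\label{lem:one}
Let $I=[t-r,t]$ with $r\le1/2$. The event that $I$ meets $\T_\te(3r^h)$ is contained in an event $Q_I\in\F(I^c)$ such that
\[
\P(Q_I\cap R)\le Cr^{\la(\te)}\,\P(R)^{1/2}\qquad\mbox{for all }R\in\F(I).
\]
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:one}}
If $\tau\in I\cap\T_\te(3r^h)$, then $|X(t+s)-X(\tau)|\le\te|s|^h+(\te+3)r^h$ for $|s|\le1/e$. So we can take $Q_I:=Q^t(1,n)$, where $n$ is the largest integer with $e^{-hn}\ge2(\te+3)r^h$. Note that $r\le e^{-n}\le Cr$. The bound follows from Lemma \ref{lem:sharp} and from Lemma \ref{lem:dec}, applied to the translates of $D(1,n-i_0)$ and $D(n-i_0,\infty)$.
\end{pf}

Given an integer $n\ge1$ and a positive function $\vartheta$ on $[0,n]$, put
\[
E_t(j):=\big\{|Y_t(u)|\le\vartheta(u)\mbox{ for all }u\in[j,n]\big\},\qquad E_t:=E_t(0),
\]
with $E_t(j)=\Omega$ for $j>n$.

\begin{lemma}\label{lem:two}
Let $\Lambda_1,\Lambda_2$ be Lipschitz functions on $\R$. Suppose that $\Co(E_0(j))\ge\Co(E_0)-\Lambda_1(j)$ for all integers $j\ge0$. Suppose also that, for all integers $j\le n$, $E_0$ is contained in an event of $\F(0,j)$ of cost at least $\Lambda_2(j)$. If $1\le m\le n$ and $e^{-m}\le|t-t'|\le e^{1-m}$, then
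\[
\P(E_t\cap E_{t'})\le C\,\P(E_0)^2\,e^{2\Lambda_1(m)-\Lambda_2(m)},
\]
where $C$ depends only on $(N,H)$ and on the Lipschitz constants.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:two}}
Apply Lemma \ref{lem:dec} in case (b), with $r=e^{-m-1}$. Take $A_i^1=E_t(m+1+i)$ and $A_i^2=E_{t'}(m+1+i)$. Since $t+D(0,m-i-2)\subset D_i^3$, we can take for $A_i^3$ the translate of the given event of $\F(0,m-i-2)$. Then
\[
\Co(E_t\cap E_{t'})\ge2\Co(E_0)+\sum_iw_i\big[\Lambda_2(m-i-2)-2\Lambda_1(m+1+i)\big].
\]
The result follows because $\sum_i iw_i<\infty$.
\end{pf}

\begin{lemma}\label{lem:energy}
Let $\mu$ be a probability measure on $[0,1]$, and let $\kappa:[-1,1]\to[1,\infty]$ be lower semicontinuous. Suppose that
\[
J:=\iint\kappa(t-t')\,|t-t'|^{-\la(\te)}\mu(dt)\mu(dt')<\infty.
\]
Then, on an event of $\F([-1,2])$ of probability at least $c/J$, the set $\T_\te(0)\cap{\rm supp}\,\mu$ carries a nonzero measure $\nu$ with $\iint\kappa(t-t')\nu(dt)\nu(dt')<\infty$.
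\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:energy}}
Take $\vartheta\equiv\te$. By Theorem \ref{thm:exp} and Lemma \ref{lem:sharp}, Lemma \ref{lem:two} applies with $\Lambda_1(j)=\la j+C$ and $\Lambda_2(j)=\la j-C$. It gives
\[
\P(E_t\cap E_{t'})\le C\,\P(E_0)^2|t-t'|^{-\la}
\]
for $e^{-n}\le|t-t'|\le1$. For $|t-t'|<e^{-n}$ the same bound follows from $\P(E_0)\ge ce^{-\la n}$.

The random measure $\nu_n(dt):=\P(E_0)^{-1}\one_{E_t}\,\mu(dt)$ thus has expected mass $1$ and expected $\kappa$-energy at most $CJ$. Its squared mass is at most its energy. By the Paley--Zygmund and Markov inequalities, with probability at least $c/J$ its mass is at least $1/2$ and its energy is at most $CJ^2$. So, with probability at least $c/J$, this happens for infinitely many $n$. The sets $\{t\in[0,1]:E_t\mbox{ occurs}\}$ are compact and decrease to $\T_\te(0)\cap[0,1]$. Hence any weak limit of $\nu_n$ along those $n$ has the required properties.
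\end{pf}

The last two lemmas deal with the critical case.

\begin{lemma}\label{lem:attain}
On an event of $\F([-1,2])$ of positive probability, some $\tau\in[0,1]$ satisfies $\ell(\tau)\le\te_*$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:attain}}
For $k\ge1$ put $\te_k:=\te_*+1/k$, and define $\ep_k\in(0,1/4)$ by $\la(\te_k)=1-4\ep_k$. Let $b:=\Co(|Y(0)|\le\te_*)$. Let $C_k$ be at least the constant $C(\te_k,\te_{k+1},b)$ of Lemma \ref{lem:ext}, and so large that
\begin{equation}\label{eq:Ck}
\sum_iw_i\,a_{\te_k}(d-2i)\ge(1-4\ep_k)d-C_k\qquad\mbox{for all }d\ge0.
\end{equation}
Choose positive integers $\Delta_k$ and $\Delta_k'$ such that
\begin{equation}\label{eq:Delta}
\ep_k\Delta_k\ge C_{k+1}+k+\log(1/\ep_{k+1}),\qquad\ep_k\Delta_k'>C_k+\Delta_k.
\end{equation}

Fix $p\ge2$. We construct integers $n_p>n_{p-1}>\cdots>n_1$, in this order, starting from an arbitrary $n_p$. We let $\vartheta:=\te_k$ on $[n_k,n_{k+1})$ and $\vartheta(n_p):=\te_*$. We write $\psi(j)$ for the cost of the event that $|Y|\le\vartheta$ on $[j,n_p]$. Thus $\psi(n_p)=b$, and $\psi(j)=0$ for $j>n_p$. The requirements are that $\Delta_k<n_{k+1}-n_k\le\Delta_k'$ and
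\begin{equation}\label{eq:record}
\psi(n_k)-\psi(j)\le(1-3\ep_k)(j-n_k)\qquad\mbox{for }n_k\le j\le n_{k+1}.
\end{equation}
Suppose that $n_{k+1}$ has been constructed. The inequalities (\ref{eq:record}) already obtained give $\psi(n_{k+1})-\psi(n_{k+1}+i)\le i+b$ for all $i\ge0$. Set provisionally $\vartheta=\te_k$ on $(-\infty,n_{k+1})$. By Lemma \ref{lem:ext}, the function
\[
f(d):=\psi(n_{k+1}-d)-\psi(n_{k+1})-(1-3\ep_k)d
\]
satisfies $-d\le f(d)\le C_k-\ep_kd$. Let $d$ minimize $f$ on $\{0,\ldots,\Delta_k'\}$. Then $f(d)<-\Delta_k$, so $d>\Delta_k$. The integer $n_k:=n_{k+1}-d$ satisfies (\ref{eq:record}) by minimality. This completes the construction. Since $Y$ is stationary, we may translate the $n_k$ so that $n_1=0$. We put $n:=n_p$.

Let $\Gamma$ be the continuous function which vanishes on $(-\infty,0]$, has slope $\ep_k$ on $[n_k,n_{k+1}]$, and is constant on $[n,\infty)$. By (\ref{eq:record}), the first assumption of Lemma \ref{lem:two} holds with $\Lambda_1(j)=j-3\Gamma(j)+b$. For $0<j\le n$, the event $E_0$ is contained in
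\[
\bigcap_{k:\,n_k<j}Q_{\te_k}(n_k,\,j\wedge n_{k+1})\in\F(0,j).
\]
By Lemma \ref{lem:dec}, (\ref{eq:Ck}) and (\ref{eq:Delta}), this event has cost at least
\[
j-4\Gamma(j)-\sum_{k:\,n_k<j}C_k\ \ge\ j-5\Gamma(j)-C_1=:\Lambda_2(j).
\]
For $j\le0$ we have $\Lambda_2(j)\le0$, so the second assumption holds too. Since $\P(E_0)\ge e^{-n-b}$, Lemma \ref{lem:two} gives
\[
\int_0^1\!\!\int_0^1\frac{\P(E_t\cap E_{t'})}{\P(E_0)^2}\,dt\,dt'\le C+C\sum_{m=1}^ne^{-\Gamma(m)}\le C+C\sum_{k<p}\frac{e^{-\Gamma(n_k)}}{\ep_k}.
\]
By (\ref{eq:Delta}), this is bounded uniformly in $p$. By the Cauchy--Schwarz inequality, with probability at least $c>0$, independent of $p$, some $E_t$ with $t\in[0,1]$ occurs. In that case the compact set
\[
\big\{t\in[0,1]:\ |Y_t(u)|\le\te_k\mbox{ whenever }k\ge1,\ \Delta_1'+\cdots+\Delta_{k-1}'\le u\le p-1\big\}
\]
is nonempty. These sets decrease with $p$. Their intersection is thus nonempty with probability at least $c$, and $\ell\le\te_*$ on it.
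\end{pf}

\begin{lemma}\label{lem:empty}
Almost surely, $\T_{\te_*}(0)\cap[0,1]=\emptyset$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{lem:empty}}
We use a local modification argument, of a kind familiar in percolation theory. Let $\te=\te_*$, and let $\rho$ be the least $\eta\ge0$ such that $\T_\te(\eta)$ meets $[0,1]$. Suppose that $\P(\rho=0)=3p_0>0$. We show that $\P(0<\rho\le r^h)$ stays bounded below as $r\to0$, which is impossible.

Cut $[0,1]$ into intervals of length $r$, where $1/r\ge2$ is an integer. For $k=1,2,3$, let $\cZ_k$ be the set of those closed intervals which meet $\T_\te(kr^h)$. Since $\la(\te)=1$, Lemma \ref{lem:one} gives $\E\#\cZ_3\le C$. Fix an integer $M$, independent of $r$, with $\P(\#\cZ_3>M)\le p_0$.

Let $v\in\V$ vanish outside a compact interval $I$. Say that $v$ {\em kills} $I$ at $\omega$ if the path $X':=X(\cdot,\omega+v)$ has the following two properties:
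\begin{itemize}
\item $\osc_I(X'-X(\cdot,\omega))\le|I|^h/M$;
\item for every $\tau\in I$ there is $t\in I$ with $|X'(t)-X'(\tau)|>\te|t-\tau|^h$.
\end{itemize}
This defines an event of $\F(I)$.

Consider first $I=[0,1]$. Among continuous functions on $I$ vanishing at $0$, the second property is open, by compactness. It is also dense: add a small and rapid sawtooth to a Lipschitz function. Let $\mathcal D\subset\V$ be the set of finite rational combinations of basis vectors. For a nonempty open set $O$ of such paths, the event $\bigcup_{v\in\mathcal D}\{X(\cdot,\omega+v)|_I\in O\}$ is invariant under $\mathcal D$, and it has positive probability by Lemma \ref{lem:supp}. An event invariant under $\mathcal D$ has probability $0$ or $1$ \cite[Theorem 2.5.2]{Bog}. Hence, almost surely, the paths $X(\cdot,\omega+v)|_I$, $v\in\mathcal D$, are dense. They do not change when $v$ is replaced by $\one_Iv$. So almost surely some $\one_Iv$ with $v\in\mathcal D$ kills $I$.

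Given $\ep>0$, we can therefore find a finite set $V\subset\V$ of functions vanishing outside $[0,1]$, and a number $M'$, such that each of the following two conditions fails with probability at most $\ep$:
\[
\mbox{some $v\in V$ kills $[0,1]$},\qquad\qquad\max_{v\in V}|G(v)|\le M'.
\]
Transport $V$ to each interval $I$ of the partition by a translation and a normalized dilation, and call the result $V_I$. The first condition for $I$ is $\F(I)$-measurable. The second is independent of $\F(I^c)$. By Lemma \ref{lem:one}, the expected number of $I\in\cZ_1$ for which one of them fails is at most $C\ep^{1/2}$. We fix $\ep$, independent of $r$, so that this is at most $p_0$.

We have obtained an event $\Omega'$ of probability at least $p_0$ on which $\rho=0$, $\#\cZ_3\le M$, and each $I\in\cZ_1$ is killed by some $v_I\in V_I$ with $|G(v_I)|\le M'$. We take the first such $v_I$ in a fixed order. For $\omega\in\Omega'$, put
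\[
v(\omega):=\sum_{I\in\cZ_1(\omega)}v_I,\qquad\omega':=\omega+v(\omega).
\]
Only finitely many shifts occur, so we may ignore null sets. By locality, passing from $\omega$ to $\omega'$ changes every increment of $X$ by at most $r^h$. Therefore $\rho(\omega')\le r^h$ and
\begin{equation}\label{eq:Z}
\cZ_1(\omega)\subset\cZ_2(\omega')\subset\cZ_3(\omega).
\end{equation}
Moreover, a point of $\T_\te(0)\cap[0,1]$ for $\omega'$ would lie in an interval of $\cZ_1(\omega)$, and all these have been killed. Hence $\rho(\omega')>0$.

For each value $v$ of $v(\cdot)$, let $\Omega_v:=\{\omega\in\Omega':v(\omega)=v\}$. On $\Omega_v$, both $|G(v)|$ and $\|v\|$ are bounded independently of $r$. The Cameron--Martin formula gives
\[
\P(\Omega_v+v)=\E\big[\one_{\Omega_v}e^{-G(v)-\|v\|^2/2}\big]\ge c\,\P(\Omega_v).
\]
By (\ref{eq:Z}), a point $\omega'$ belongs to at most $(1+\#V)^M$ of the sets $\Omega_v+v$. Summing over $v$, we get $\P(0<\rho\le r^h)\ge c\,p_0(1+\#V)^{-M}$. This bound does not depend on $r$.
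\end{pf}

\begin{pf}{End of the proof of Theorem \ref{thm:slow}}
We begin with (iii). Since $\Sl(\te)\subset\{\ell\le\te\}\subset\Sl(\te')$ for $\te<\te'$, and $\la$ is continuous, it is enough to treat $\Sl(\te)$ for each fixed rational $\te$.

Let $\beta>\dim K$ with $\beta\ge\la$. Cover $K$ by small intervals $I$ with $\sum|I|^\beta$ arbitrarily small. By Lemma \ref{lem:one}, the expected sum of $|I|^{\beta-\la}$ over those which meet $\T_\te(0)$ is at most $C\sum|I|^\beta$. Hence, almost surely, $K\cap\T_\te(0)$ has dimension at most $\beta-\la$, and it is empty if $\beta=\la$. By self-similarity, the same holds when the range $|s|\le1$ in the definition of $\T_\te(0)$ is replaced by $|s|\le1/k$. The union over $k$ of these sets is $\Sl(\te)$. This proves the emptiness and the upper bound.

For the lower bound, let $\alpha>0$ and $\la+\alpha<\beta<\beta'<\dim K$. By Frostman's lemma \cite[Chapter 4]{MP}, $K$ carries a probability measure $\mu$ with $\mu(I)\le C|I|^{\beta'}$ for all intervals $I$. Let $I_k$ maximize $\mu(I)/|I|^\beta$ among the dyadic intervals of length at most $2^{-k}$. Restrict $\mu$ to $I_k$, normalize it, and map it affinely to $[0,1]$. The resulting measure gives mass at most $|I|^\beta$ to each dyadic interval $I$. So it satisfies the assumption of Lemma \ref{lem:energy} with $\kappa(x)=|x|^{-\alpha}$, and $J$ is bounded uniformly in $k$. By self-similarity and (Z), almost surely $K\cap\Sl(\te)$ carries a nonzero measure of finite $\alpha$-energy. Its dimension is thus at least $\alpha$. This proves (iii).

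By (iii), almost surely $\ell\ge\te_*$ everywhere. By Lemma \ref{lem:attain}, self-similarity and (Z), almost surely each open interval with rational endpoints contains a point where $\ell\le\te_*$. By Lemma \ref{lem:empty}, self-similarity and stationarity of increments, $\Sl(\te_*)$ is almost surely empty. This proves (i).

The upper bound in (ii) follows from (iii) and the continuity of $\la$. Together with (i), it settles the case $\te=\te_*$. Let $\te>\te_*$, so that $\la<1$. Apply Lemma \ref{lem:energy} to Lebesgue measure and
\[
\kappa(x):=1+|x|^{\la-1}\big(1+\big|\log|x|\big|\big)^{-2}.
\]
By (Z), almost surely, for each open interval $I$ with rational endpoints, $I\cap\Sl(\te)$ carries a nonzero measure $\nu$ whose $\alpha$-energy is finite for all $\alpha<1-\la$. Such a measure vanishes on Borel sets of dimension less than $1-\la$. Since $\la$ is strictly decreasing, (iii) shows that $\nu(\{\ell\le\te'\})=0$ for every $\te'<\te$. So $\nu$ is carried by $I\cap\{\ell=\te\}$, and this set has dimension at least $1-\la(\te)$.
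\end{pf}

\end{document}
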